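# Mixing and the regularity threshold for robust transitivity with interval central leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shi and Xia proved that, for $k\ge2$, a boundary-preserving partially hyperbolic diffeomorphism with interval central leaves is $C^k$-robustly transitive if and only if it is boundary interconnected. We show that boundary interconnection implies topological mixing as soon as the derivative is Dini continuous. It therefore characterizes $C^r$-robust mixing for every real $r>1$. For $r=1$ the characterization holds on an open and dense set, but it is false in general. We give a real-analytic Kan-type map that is $C^r$-robustly mixing for all $r>1$ and is not $C^1$-robustly transitive.

## 1. Introduction

Let $N$ be a compact connected nilmanifold, $M=N\times[0,1]$ and $M_i=N\times\{i\}$. For $r\in[1,\infty]$, let $\mathrm{Diff}^r_\partial(M)$ be the space of $C^r$ diffeomorphisms preserving $M_0$ and $M_1$. Non-integer $r$ refers to Hölder classes. A property is *$C^r$-robust* if it holds on a neighbourhood in this space.

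Following [LSX], we write $F\in\mathrm{PHI}^r$ if $F\in\mathrm{Diff}^r_\partial(M)$ and:

- $F$ is partially hyperbolic, with splitting $E^s\oplus E^c\oplus E^u$;
- $F$ is dynamically coherent;
- each central leaf is an interval meeting $M_0$ and $M_1$ transversally, exactly at its endpoints.

Such a map is *boundary interconnected* if there are periodic points $p_i,q_i\in M_i$ with
$$\lambda^c(p_0)<0<\lambda^c(p_1),\qquad W^s(p_0)\cap W^u(p_1)\ne\emptyset,$$
$$\lambda^c(q_1)<0<\lambda^c(q_0),\qquad W^s(q_1)\cap W^u(q_0)\ne\emptyset .$$
Here $\lambda^c$ is the central Lyapunov exponent. The map $F$ is *transitive* (respectively *mixing*) if, for all nonempty open $U,V$, we have $F^n(U)\cap V\neq\emptyset$ for some $n\geq0$ (respectively for all large $n$).

### Previous results

These systems generalize Kan's example [K]. Gan and Shi [GS] proved $C^2$-robust mixing for Kan's non-invertible map of the annulus. Xia [X] proved transitivity for a class of Kan-type diffeomorphisms. The best general result is the following.

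**Theorem** (Li–Shi–Xia [LSX, Theorem A]). *For $k\ge2$, a map $F\in\mathrm{PHI}^k$ is $C^k$-robustly transitive if and only if it is boundary interconnected.*

Li and Xia [LX] later proved that all positive iterates of an analytic skew product are transitive under a weaker, non-robust condition that allows parabolic periodic points. We do not treat that condition. They point out a gap in a claimed proof of mixing for Kan-type skew products, and record that mixing is unknown even under the hypotheses of [LSX].

In the $C^1$ topology, Cheng, Gan and Shi [CGS] built robustly transitive examples by inserting a blender into a Kan-type map. On closed manifolds, for one-dimensional centre, Crovisier and Potrie [CP] proved an open and dense dichotomy between robust mixing and trapping regions. Their result does not cover maps constrained to preserve a boundary.

### New results

A map is *Dini continuous* if it has a nondecreasing modulus of continuity $\omega$ with $\int_0^1\omega(d)\,d^{-1}\,\mathrm dd<\infty$. Equivalently, $\sum_j\omega(C\theta^j)<\infty$ for all $C>0$ and $\theta\in(0,1)$.

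**Theorem A.** *If $F\in\mathrm{PHI}^1$ is boundary interconnected and $DF$ is Dini continuous, then $F$ is mixing. For every $r\in(1,\infty]$ and $F\in\mathrm{PHI}^r$, the following are equivalent:*

1. *$F$ is $C^r$-robustly transitive;*
2. *$F$ is $C^r$-robustly mixing;*
3. *$F$ is boundary interconnected.*

**Theorem B.** *Every $C^1$-robustly transitive map in $\mathrm{PHI}^1$ is boundary interconnected. The $C^1$-robustly mixing maps form a $C^1$-open and dense subset of the boundary interconnected maps.*

The words "open and dense" cannot be removed. Let
$$\Phi_\tau(t)=\frac{te^\tau}{1-t+te^\tau}$$
be the flow of $t(1-t)\partial_t$ on $[0,1]$.

**Theorem C.** *Let $A\in SL(2,\mathbb Z)$ have an eigenvalue $\lambda>1$, and let $\phi\in C^1(\mathbb T^2)$ satisfy $\|\phi\|_\infty<\log\lambda$. Then*
$$F_\phi(x,t)=(Ax,\Phi_{\phi(x)}(t))$$
*is a $C^1$ limit of non-transitive skew products $G\in\mathrm{PHI}^1$. Each $G$ is $C^\infty$ in the interior of $M$, and $DG$ has modulus of continuity $O(1/\log(1/d))$ on $M$.*

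**Corollary D.** *For $A=\begin{pmatrix}3&1\\2&1\end{pmatrix}$ and $\phi(x)=\cos2\pi x_1$, the analytic map $F_\phi$ is boundary interconnected and $C^r$-robustly mixing for all $r>1$, but it is not $C^1$-robustly transitive.*

*Moreover, consider the class of maps whose derivative has modulus $O((\log(1/d))^{-\gamma})$. In this class boundary interconnection implies mixing if $\gamma>1$, and does not imply transitivity if $0<\gamma\le1$.*

*Proof.* We have $\log\lambda=\log(2+\sqrt3)>1$. Over the fixed points $(\frac12,0)$ and $(0,0)$, the fibre maps are $\Phi_{-1}$ and $\Phi_1$. So $F_\phi$ is boundary interconnected, and so is every $C^1$-nearby map. The stated modulus is Dini when $\gamma>1$. Apply Theorems A and C. ∎

## 2. Preliminaries

We use a smooth adapted metric, and $t$ denotes the $[0,1]$-coordinate on $M$. Put
$$f=F|_{M_0},\qquad \varphi=\log\|DF|_{E^c}\|,\qquad S_n\varphi=\sum_{j=0}^{n-1}\varphi\circ f^j .$$
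We use the following standard facts (see [HPS] and [LSX]).

- $\mathrm{PHI}^1$ is open in $\mathrm{Diff}^1_\partial(M)$, and boundary interconnection is $C^1$-open. The invariant bundles and the local strong leaves depend continuously on the point and the map.
- The map $f$ is Anosov. The projection $\Pi:M\to M_0$ along central leaves is continuous, and $\Pi F=f\Pi$.
- Centre-stable leaves are the $\Pi$-preimages of stable leaves of $f$, and they are subfoliated by strong stable leaves. The analogous statement holds for centre-unstable leaves.
- By the Franks–Manning theorem [M], $f$ is conjugate to a hyperbolic automorphism. Hence its stable and unstable leaves are dense, and $f^*$ fixes no nonzero class in $H^1(N;\mathbb Z)$.

Iterates of a boundary interconnected map are boundary interconnected, and a map with a mixing iterate is mixing.

We write $\mathcal F^u_R(a)$, $D^{cu}_R(a)$ and $D^{cs}_R(a)$ for the closed intrinsic $R$-balls about $a$ in its strong unstable, centre-unstable and centre-stable leaves. The arguments in this section follow [LSX]. We include them to show that $C^1$ regularity suffices.

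**Lemma 2.1.** *If $F\in\mathrm{PHI}^1$ is boundary interconnected, then $W^s(p_0)$, $W^u(p_1)$, $W^s(q_1)$ and $W^u(q_0)$ are dense.*

*Proof.* Pass to an iterate fixing the four points. By symmetry it suffices to treat $X=\overline{W^s(p_0)}$. This set is invariant and saturated by strong stable leaves.

Take $a\in W^s(p_0)\cap W^u(p_1)$. The central segment from $\Pi a$ to $a$ lies in $W^s(p_0)$, and its backward iterates converge to the whole central leaf of $p_1$. So $X$ contains that leaf, and hence a neighbourhood of it in its centre-stable leaf. By invariance, $X\supset\Pi^{-1}(W^s_f(\Pi p_1))$, which is dense. ∎

**Lemma 2.2.** *Let $F\in\mathrm{PHI}^1$, let $K\subset\operatorname{int}M$ be compact, and let $\delta>0$. There is $\delta'>0$ such that, for all $G$ that are $C^1$-close to $F$, all $a,b\in K$ and all $n\ge0$,*
$$G^n(B(a,\delta'))\cap B(b,\delta')\ne\emptyset\ \Longrightarrow\ G^n(D^{cu}_\delta(a))\cap D^{cs}_\delta(b)\ne\emptyset .$$

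*Proof.* Suppose $w\in B(a,\delta')$ and $G^nw\in B(b,\delta')$. By uniform transversality, a strong stable path of length $O(\delta')$ joins $w$ to some $w'\in D^{cu}_{O(\delta')}(a)$. Then $G^nw'$ is $O(\delta')$-close to $b$. So a strong unstable path of length $O(\delta')$ joins it to some $w''\in D^{cs}_{O(\delta')}(b)$. Finally $G^{-n}w''\in D^{cu}_{O(\delta')}(a)$. All constants are independent of $n$. ∎

**Proposition 2.3.** *For every $r\in[1,\infty]$, a $C^r$-robustly transitive $F\in\mathrm{PHI}^r$ is boundary interconnected.*

*Proof.* On $M_0$, the function $\psi=\log\partial_t(t\circ F)$ is cohomologous to $\varphi$. Suppose $\lambda^c\le0$ at all periodic points of $f$. Periodic measures are dense among the $f$-invariant measures [Si], so $\int\psi\,d\mu\le0$ for every invariant $\mu$. Hence, for each $\varepsilon>0$, there is $n$ with $S_n(\psi-\varepsilon)<0$ on all of $M_0$.

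Thus $M_0$ is an attractor of $(\mathrm{id}\times\Phi_{-\varepsilon})\circ F$. These maps converge to $F$ in $C^r$, contradicting robust transitivity. The opposite sign and the other boundary are treated in the same way. So both signs of $\lambda^c$ occur on each boundary.

Choose $p_i,q_i$ with the required signs. Then $W^u(p_1)$ contains an interior centre-unstable disc, and $W^s(p_0)$ contains an interior centre-stable disc. Transitivity and Lemma 2.2 give $W^u(F^np_1)\cap W^s(p_0)\ne\emptyset$ for some $n$. Replace $p_1$ by $F^np_1$. The same argument applies to $q_0,q_1$. ∎

## 3. Proof of Theorem A

Let $F$ be boundary interconnected, with $DF$ Dini continuous. After passing to an iterate, $p=p_0$ and $q=q_0$ are fixed. Put
$$\alpha=\varphi(p)<0<\beta=\varphi(q).$$
We construct orbits of every large length that descend towards $M_0$ near $p$ and climb back near $q$. No regularity of holonomies is needed.

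**Lemma 3.1.** *The function $\varphi$ is Dini continuous.*

*Proof.* Let $\omega_0$ be a Dini modulus for $DF$, and let $\mu$ be the modulus of continuity of $E^{cs}$. By domination, for some $k$ the action of $DF^{-k}$ on Grassmannians contracts a uniform neighbourhood of $E^{cs}$ in each fibre by a factor $1/2$. Comparing nearby fibres in local orthonormal frames gives $\Lambda>1$ such that, for small $d$,
$$\mu(d)\le\tfrac12\mu(\Lambda d)+C\omega_0(\Lambda d)+Cd .$$
Summing over $d=\Lambda^{-j}$ gives $\sum_j\mu(\Lambda^{-j})<\infty$. So $E^{cs}$ is Dini continuous. The same holds for $E^{cu}$, hence for their transverse intersection $E^c$, and hence for $\varphi$. ∎

Fix a Dini modulus $\omega$ for $\varphi$.

### Orbits in the boundary

For nearby $y,y'\in M_0$, let $[y,y']$ be the point of $W^u_{loc}(y)\cap W^s_{loc}(y')$. Its orbit follows the past of $y$ and the future of $y'$, at distance at most $C\theta^{|j|}d(y,y')$ at time $j$, where $\theta<1$. Applying this once or twice, and using the Dini condition, gives the following.

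**Gluing.** A pseudo-orbit with at most two jumps, both of size $o(1)$, is uniformly $o(1)$-close to a true orbit. The absolute differences between the values of $\varphi$ along the two have sum $o(1)$.

For $z\in W^u_f(p)\cap W^s_f(q)$, define
$$e(z)=\sum_{j<0}(\varphi(f^jz)-\alpha)+\sum_{j\ge0}(\varphi(f^jz)-\beta).$$
This series, like the similar ones below, converges absolutely. The next lemma uses a classical Livšic-type argument; compare [NP, GSX].

**Lemma 3.2.** *The values $e(z)$ are dense modulo $\beta-\alpha$.*

*Proof.* The set $\mathcal H=W^s_f(p)\cap W^u_f(p)$ is dense in $M_0$. For $z\in\mathcal H$ put $c(z)=\sum_{j\in\mathbb Z}(\varphi(f^jz)-\alpha)$. By gluing,
$$c([f^mz,f^{-m}z'])\to c(z)+c(z')\qquad(m\to\infty).$$
So the closure of $c(\mathcal H)$ in $\mathbb R/(\beta-\alpha)\mathbb Z$ is a closed subsemigroup of a circle, and hence a subgroup.

Suppose this subgroup is finite. Then $c(\mathcal H)\subset\delta\mathbb Z$ for some $\delta>0$. On $\mathcal H$ define
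$$v(z)=\sum_{j<0}(\varphi(f^jz)-\alpha)=-\sum_{j\ge0}(\varphi(f^jz)-\alpha)\pmod\delta .$$
If $z,z'\in\mathcal H$ are close, then $[z,z']\in\mathcal H$. The first formula shows that $v([z,z'])$ is close to $v(z)$, and the second that it is close to $v(z')$. So $v$ is uniformly continuous. It extends to a continuous map $M_0\to\mathbb R/\delta\mathbb Z$ satisfying $v\circ f-v=\varphi-\alpha$.

The cohomology class of $v$ is therefore $f^*$-invariant, hence zero. So $v$ has a real lift $\tilde v$. The function $\varphi-\alpha-(\tilde v\circ f-\tilde v)$ is continuous and $\delta\mathbb Z$-valued, hence constant. But it equals $0$ at $p$ and $\beta-\alpha$ at $q$, a contradiction.

Thus $c(\mathcal H)$ is dense modulo $\beta-\alpha$. Fix $z_0\in W^u_f(p)\cap W^s_f(q)$. For $z\in\mathcal H$, gluing gives $e(f^m[f^mz,f^{-m}z_0])\to c(z)+e(z_0)$. The lemma follows. ∎

**Lemma 3.3.** *Let $x\in W^s_f(p)$ and $x'\in W^u_f(q)$, and let $I$ be a nondegenerate compact interval. There are constants $C,c>0$ and points $w_n$, defined for all large $n$, such that $w_n\to x$, $f^nw_n\to x'$, and*
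$$S_n\varphi(w_n)\in I,\qquad S_j\varphi(w_n)\le C-c\min(j,n-j)\quad(0\le j\le n).$$

*Proof.* Put
$$e_0=\sum_{j\ge0}(\varphi(f^jx)-\alpha)+\sum_{j<0}(\varphi(f^jx')-\beta).$$
By Lemma 3.2 there is a finite set $Z\subset W^u_f(p)\cap W^s_f(q)$ such that $e(Z)+(\beta-\alpha)\mathbb Z$ meets every interval of length $|I|/3$. So for every $n$ we can choose $z\in Z$ and $i\in\mathbb Z$ such that
$$e_0+e(z)+i\alpha+(n-i)\beta \tag{3.1}$$
lies in the middle third of $I$. Then $i=n\beta/(\beta-\alpha)+O(1)$, so both $i$ and $n-i$ tend to infinity.

Consider the pseudo-orbit whose point at time $j$ is
$$f^jx\ \ (j<i/2),\qquad f^{j-i}z\ \ (i/2\le j<(n+i)/2),\qquad f^{j-n}x'\ \ (j\ge(n+i)/2).$$
Its two jumps occur near $p$ and $q$, and their sizes tend to zero. Gluing gives a point $w_n$ with $w_n\to x$ and $f^nw_n\to x'$, for which $S_n\varphi(w_n)$ differs from (3.1) by $o(1)$. Moreover, uniformly in $0\le j\le n$,
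$$S_j\varphi(w_n)=\alpha\min(j,i)+\beta\max(j-i,0)+O(1)=\max\{\alpha j,-\beta(n-j)\}+O(1).$$
Take $c=\min(|\alpha|,\beta)$. ∎

### Motion along central leaves

For the rest of this section, $(x,h)$ denotes the point at arclength $h$ from $x\in M_0$ along its central leaf. These are continuous coordinates on $M$. Write $F^j(x,h)=(f^jx,g^j_x(h))$. Since $g_x(h)=\int_0^he^{\varphi(x,\tau)}d\tau$, we have
$$\left|\log\frac{g_x(h)}h-\varphi(x)\right|\le\omega(h). \tag{3.2}$$

**Lemma 3.4.** *Let $(x,h_0)\in W^s(p)$ with $h_0>0$. For $0<h\le h_0$, the limit*
$$H(h)=\lim_{j\to\infty}e^{-S_j\varphi(x)}g_x^j(h)$$
*exists, is positive, and is strictly increasing in $h$. Suppose that $w_n\to x$, $m_n\to\infty$, and $S_j\varphi(w_n)\le C-cj$ for $0\le j\le m_n$, where $c>0$. Then*
$$e^{-S_{m_n}\varphi(w_n)}g_{w_n}^{m_n}(h)\to H(h).$$

*Proof.* By (3.2), $g_x^j(h_0)\to0$ exponentially. Hence
$$H(h)=\int_0^h\exp\sum_{j\ge0}\big(\varphi(F^j(x,\tau))-\varphi(f^jx)\big)\,d\tau ,$$
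and the series converges uniformly. This proves the first assertion.

Put $R_j=e^{-S_j\varphi(w_n)}g^j_{w_n}(h)$. By (3.2),
$$|\log R_{j+1}-\log R_j|\le\omega(R_je^{C-cj})\qquad(j<m_n).$$
Let $0<\varepsilon<\frac12\log2$. Choose $k$ so large that
$$\sum_{j\ge k}\omega(2H(h)e^{C-cj})<\varepsilon,\qquad \left|\log\frac{e^{-S_k\varphi(x)}g_x^k(h)}{H(h)}\right|<\varepsilon .$$
For large $n$, continuity gives $|\log(R_k/H(h))|<\varepsilon$. By induction, $|\log(R_j/H(h))|<2\varepsilon$ for $k\le j\le m_n$. Indeed, as long as this bound holds we have $R_j<2H(h)$, so the increments sum to less than $\varepsilon$. ∎

*Proof of Theorem A.* Let $U,V$ be nonempty open sets. By Lemma 2.1, there are an interior segment $\{x\}\times[h_1,h_2]\subset U\cap W^s(p)$ with $h_1<h_2$, and an interior point $(x',h')\in V\cap W^u(q)$.

Let $H$ be the function of Lemma 3.4, and let $H'>0$ be the corresponding limit for $F^{-1}$ at $(x',h')$. Choose a nondegenerate compact interval $I$ such that
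$$H(h_1)<e^{-\tau}H'<H(h_2)\qquad\text{for all }\tau\in I.$$
Take $w_n$ from Lemma 3.3, and put $m=\lfloor n/2\rfloor$. Apply Lemma 3.4 to $F$ on the first half of the orbit and to $F^{-1}$ on the second half. This gives
$$g^m_{w_n}(h_k)=e^{S_m\varphi(w_n)}\big(H(h_k)+o(1)\big)\qquad(k=1,2),$$
$$g^{-(n-m)}_{f^nw_n}(h')=e^{S_m\varphi(w_n)}\big(e^{-S_n\varphi(w_n)}H'+o(1)\big).$$
For every large $n$, the last number lies between the first two. By the intermediate value theorem, $F^n(w_n,h)=(f^nw_n,h')$ for some $h\in[h_1,h_2]$. For large $n$ we have $(w_n,h)\in U$ and $(f^nw_n,h')\in V$. Hence $F$ is mixing.

Boundary interconnection is $C^1$-open, and Hölder maps are Dini continuous. So (3) implies (2). Trivially (2) implies (1), and (1) implies (3) by Proposition 2.3. ∎

## 4. Proof of Theorem B

The first assertion is Proposition 2.3, and openness holds by definition. For density, it suffices to approximate a $C^\infty$ boundary interconnected map $F$ by $C^1$-robustly mixing maps. We create, close to $M_0$, a version of the "some hyperbolicity" property of Pujals and Sambarino [PS], which is also used in [CP].

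Put $y=\log t$. The function $\psi=y\circ F-y$ extends smoothly to $M$. We consider perturbations
$$F'=T\circ F,\qquad T(x,y)=(x,y+B(y)),$$
where $B$ is smooth and compactly supported in $(-\infty,0)$. In the coordinate $t$, the map $T$ is $t\mapsto te^{B(\log t)}$. So its $C^1$ distance to the identity is $O(\|B\|_{C^1})$, wherever the support of $B$ lies. For any tangent vector $v$,
$$dy(DF'v)=(1+B'(y\circ F))\,(dy(v)+d\psi(v)). \tag{4.1}$$

**Step 1: bounded slopes.** We claim that there is $C_1$ such that, whenever $\|B\|_{C^1}$ is small,
$$|dy(v)|\le C_1\|v\|\qquad\text{for }v\in E^u_{F'}\cup E^s_{F'}.$$
Let $\mu(a)$ be the norm of $dy$ on $E^u_{F'}(a)$. By (4.1), $\mu(F'a)\le\theta(\mu(a)+C)$, with uniform constants $\theta<1$ and $C$.

If $a$ lies in the set $W^u(p_1)$ for $F'$, then $\mu$ is bounded along the backward orbit of $a$. Iterating the inequality gives $\mu(a)\le\theta C/(1-\theta)$. By Lemma 2.1 and continuity, this bound holds on all of $M\setminus M_0$. For $E^s$, use the inverse map and $W^s(q_1)$.

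**Step 2: returning to a level.** There is $R$ such that every unit unstable disc of $f$ meets the stable discs of radius $R$ about $p_0$ and about $q_0$. So, for a large fixed $m$, every unit unstable disc of $f$ contains points with $S_m\psi<-C_1-1$ and points with $S_m\psi>C_1+1$. We also take $m$ so large that $F^m$ expands $E^u$ by a factor greater than $2$.

Put $H=2C_1+m(\|\psi\|_\infty+1)$. By continuity, compactness and Step 1, the following hold whenever $\|B\|_{C^1}$ and $t(a)>0$ are smaller than some fixed constant.

(i) On $\mathcal F^u_1(a)$, the function $y\circ F'^m-y(a)$ takes both signs.

(ii) On $\mathcal F^u_2(a)$, we have $|y\circ F'^j-y(a)|<H$ for $0\le j\le m$.

We choose $m$ so that the analogous statements also hold for $F'^{-1}$ and strong stable discs.

**Step 3: the perturbation.** Fix a compactly supported smooth function $b$ with $b'(y)=1$ for $|y|\le H+2+\|\psi\|_\infty$. Fix an arbitrarily small $\varepsilon>0$ and set
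$$B(y)=\varepsilon b(y-y_+)-\varepsilon b(y-y_-),$$
where $y_\pm$ are very negative and the two supports are disjoint. Put $K_\pm=\{|y-y_\pm|\le H+1\}$.

Near $M_0$, central vectors satisfy $|dy(v)|\ge c\|v\|/t$, with a uniform $c>0$. For such vectors (4.1) gives
$$dy(DF'v)/dy(v)=(1+B'(y\circ F))(1+O(t)).$$
So, if $y_\pm$ are negative enough, we also have:

(iii) In the norm $|dy|$, the bundle $E^c$ is uniformly expanded by $F'$ on $K_+$, and by $F'^{-1}$ on $K_-$.

Conditions (i) and (ii) for $y(a)=y_+$, their analogues for $y(a)=y_-$, and (iii) are strict inequalities on compact subsets of the interior. They therefore hold for all $G$ in a $C^1$ neighbourhood $\mathcal U$ of $F'$. We may assume that every $G\in\mathcal U$ is boundary interconnected.

**Step 4: growth of open sets.** Let $G\in\mathcal U$, and let $U$ be nonempty and open. Take a ball $U'$ whose closure lies in $U\cap\operatorname{int}M$. By Lemma 2.1, $U'$ contains points whose orbits converge to $M_0$ and points whose orbits converge to $M_1$. By connectedness, $G^j(U')$ meets $\{y=y_+\}$ for all large $j$. Hence, for some $j$, the set $G^j(U)$ contains a disc $\mathcal F^u_2(a_0)$ with $y(a_0)=y_+$.

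Using (i), choose inductively $a_{i+1}\in G^m(\mathcal F^u_1(a_i))$ with $y(a_{i+1})=y_+$. The compact sets $G^{-im}(\mathcal F^u_2(a_i))$ are nested. By (ii), a point $a_*$ in their intersection has its whole forward orbit in $\{|y-y_+|\le H\}$.

By (iii), a small central arc about $a_*$ grows under iteration until it extends by $1$ in the coordinate $y$ on both sides of the orbit of $a_*$. It keeps at least this size afterwards. Strong unstable discs through its points also grow.

So there is $\delta>0$, independent of $G$ and $U$, such that for all large $j$ the set $G^j(U)$ contains a disc $D^{cu}_\delta(a)$ with $a\in K_+$. Symmetrically, for each nonempty open $V$ and all large $j'$, the set $G^{-j'}(V)$ contains a disc $D^{cs}_\delta(a')$ with $a'\in K_-$.

**Step 5: conclusion.** Apply Lemma 2.2 to $F'$, $K=K_+\cup K_-$ and $\delta$. Cover $K$ by finitely many nonempty open sets $O_k$ of diameter less than $\delta'$.

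The map $F'$ is smooth, so it is mixing by Theorem A. Hence there is $n_0$ with $F'^{n_0}(O_k)\cap O_l\ne\emptyset$ for all $k,l$. After shrinking $\mathcal U$, the same holds for every $G\in\mathcal U$. Lemma 2.2 and Step 4 now give $G^{j+n_0+j'}(U)\cap V\ne\emptyset$ for all large $j,j'$. So every $G\in\mathcal U$ is mixing. ∎

## 5. Proof of Theorem C

We have $e^{-|\tau|}\le\Phi_\tau'\le e^{|\tau|}$. So the fibre derivative of $F_\phi$ lies in $(\lambda^{-1},\lambda)$, and $F_\phi\in\mathrm{PHI}^1$. By approximation, we may assume that $\phi$ is a trigonometric polynomial.

In the coordinate $z=\log(t/(1-t))$,
$$F_\phi(x,z)=(Ax,z+\phi(x)).$$
If $\phi/\kappa$ were equal to $u\circ A-u$ modulo $2\pi$, then $z/\kappa-u(x)$ would be a circle-valued first integral. We solve this equation approximately, allowing $u$ to wind around many periodic points. We then make the surface $z/\kappa=u(x)$ weakly attracting.

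The idea of making such a helicoidal surface attract comes from the Birkhoff section constructions of Bonatti–Guelman [BG] and Shi [Sh]. Here we must construct the surface for a given $\phi$. We must also let the attraction fade at the boundary, so that the resulting map is $C^1$.

Use eigencoordinates on $\mathbb R^2$ in which $A(x_-,x_+)=(\lambda^{-1}x_-,\lambda x_+)$, normalized so that $dx_-\wedge dx_+$ is the standard area form $\mathrm{vol}$. Put $|\xi|=\max(|\xi_-|,|\xi_+|)$. Fix a smooth $\chi:\mathbb R^2\to[0,1]$ that equals $1$ on $\{|\xi|\le\frac12\}$ and $0$ on $\{|\xi|\ge1\}$. Unless stated otherwise, constants depend only on $A$, $\phi$ and the fixed model functions.

### 5.1. A model singularity

Fix a smooth nondecreasing $b:[0,1]\to[0,\pi/2]$ that equals $0$ on $[0,\frac13]$ and $\pi/2$ on $[\frac23,1]$. For $0<|\xi|<1$, define $\vartheta(\xi)\in\mathbb R/2\pi\mathbb Z$ by
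$$\sigma(\xi)=\frac{\log|\xi_-|}{\log|\xi_-\xi_+|},\qquad e^{i\vartheta}=\operatorname{sgn}(\xi_-)\cos b(\sigma)+i\operatorname{sgn}(\xi_+)\sin b(\sigma).$$
The function $\vartheta$ is locally constant near each half-axis, so it extends smoothly across them. It has winding number $1$ about the origin.

Where $\sigma\in[\frac13,\frac23]$, we have $\min(|\xi_-|,|\xi_+|)\ge|\xi|^2$. Hence $|D^k\vartheta|\le C|\xi|^{-2k}$ for $k=1,2$ and $|\xi|\le\frac12$. Also
$$\sigma(A\xi)=\sigma(\xi)+\frac{\log\lambda}{\big|\log|\xi_-\xi_+|\big|}. \tag{5.1}$$

Define
$$\Theta=\chi(2\xi)\,d\vartheta,\qquad \Psi(\xi)=\chi(2\lambda\xi)\operatorname{sgn}(\xi_-\xi_+)\big(b(\sigma(A\xi))-b(\sigma(\xi))\big),$$
with $\Psi=0$ on the axes. Both are smooth on $\mathbb R^2\setminus\{0\}$. Let $Q_0=\{|\xi|\le1/(4\lambda)\}$. On $Q_0\setminus\{0\}$ we have $\Psi=\vartheta\circ A-\vartheta$ modulo $2\pi$. We record four properties.

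**(M1)** For $0<|\xi|\le\frac12$ and $k=1,2$,
$$|\Psi|\le C/\big|\log|\xi|\big|,\qquad |D^k\Psi|+|D^{k-1}\Theta|\le C|\xi|^{-2k}.$$
The first bound follows from (5.1).

**(M2)** If $\xi,A\xi,\dots,A^k\xi\in Q_0$, then $\sum_{j=0}^k|\Psi(A^j\xi)|\le\pi/2$. Indeed, the sum telescopes, because $b\circ\sigma$ is nondecreasing along orbits.

**(M3)** The form $\Xi=A^*\Theta-\Theta-d\Psi$ vanishes near $0$. So it is smooth on $\mathbb R^2$, and it is supported in $\{|\xi|\le\lambda/2\}$.

**(M4)** Away from $0$ we have $d\Theta=-2\pi m\,\mathrm{vol}$, where $m$ is smooth on $\mathbb R^2$ and supported in $\{|\xi|\le\frac12\}$. By Stokes' theorem, $\int m=1$.

### 5.2. Solving the cohomological equation with singularities

For large $n$, let
$$\Lambda=\operatorname{Fix}(A^{2n})=\ker(A^n-A^{-n})\subset\mathbb T^2.$$
The matrix $A^n-A^{-n}$ multiplies the two eigencoordinates by $\pm(\lambda^n-\lambda^{-n})$. So $\#\Lambda=(\lambda^n-\lambda^{-n})^2$. For the same reason, if $r=c_0\lambda^{-n}$ with $c_0>0$ small and fixed, the boxes
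$$B_p=\{p+r\xi:|\xi|\le\lambda\},\qquad p\in\Lambda,$$
are embedded and pairwise disjoint. Define $\kappa$ by
$$2\pi\kappa=n^2/\#\Lambda .$$
Then $\kappa/r\to0$ and $\kappa/r^2\le Cn^2$.

Let $\nu:\Lambda\to\{-1,0,1\}$ be $A$-invariant. For $X\in\{\Theta,\Psi,\Xi,m\}$, define $X_\nu$ on $B_p$ as $\nu(p)$ times the pullback of $X$ under $p+r\xi\mapsto\xi$. Set $X_\nu=0$ outside the boxes. Invariance of $\nu$ gives
$$A^*\Theta_\nu-\Theta_\nu-d\Psi_\nu=\Xi_\nu,\qquad\|\Xi_\nu\|_\infty\le C/r. \tag{5.2}$$

**Proposition 5.1.** *For each large $n$ there are an invariant $\nu:\Lambda\to\{-1,0,1\}$, a smooth map $u:\mathbb T^2\setminus\Lambda\to\mathbb R/2\pi\mathbb Z$ and a function $\tilde\phi\in C^\infty(\mathbb T^2)$ such that:*

(a) *$u\circ A-u=\tilde\phi/\kappa+\Psi_\nu$ modulo $2\pi$;*

(b) *$\kappa\,du=\gamma+\kappa\Theta_\nu$, where $\gamma$ is a smooth form on $\mathbb T^2$ with $\|\gamma\|_\infty\le C$;*

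(c) *$\|\tilde\phi-\phi\|_{C^1}\to0$ as $n\to\infty$.*

*Proof.* **Step 1: a non-closed approximate solution.** Put
$$\eta=\sum_{j=1}^n(A^{-j})^*(\partial_+\phi\,dx_+)-\sum_{j=0}^{n-1}(A^j)^*(\partial_-\phi\,dx_-).$$
The $j$th terms are $O(\lambda^{-j})$. Therefore
$$\|\eta\|_\infty\le C,\qquad A^*\eta-\eta=d\phi+O(\lambda^{-n}). \tag{5.3}$$
Moreover $d\eta=\Omega\,\mathrm{vol}$, where
$$\Omega=\sum_{j=-n}^{n-1}(\partial_-\partial_+\phi)\circ A^j .$$
This function has mean zero, satisfies $|\Omega|\le n^2$ for large $n$, and is $A$-invariant on $\Lambda$. We will approximate it by integer charges on $\Lambda$.

**Step 2: real charges.** Put $R=n^9$. For $\nu:\Lambda\to\mathbb R$ and $k\in\mathbb Z^2$, write
$$\hat\nu(k)=2\pi\kappa\sum_{p\in\Lambda}\nu(p)e^{-2\pi ik\cdot p}.$$
We claim that, for large $n$, the function $\nu=n^{-2}\Omega|_\Lambda$ satisfies
$$\hat\nu(k)=\hat\Omega(k)\qquad\text{for all }\|k\|\le R. \tag{5.4}$$

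Let $A_*$ be the transpose of $A$. The left side of (5.4) equals $\sum_{l\in\mathbb Z^2}\hat\Omega(k+(A_*^n-A_*^{-n})l)$. The frequencies of $\Omega$ have the form $A_*^jk_0$, where $|j|\le n$ and $k_0$ lies in a fixed finite set. So we must exclude
$$A_*^jk_0-k=(A_*^n-A_*^{-n})l\qquad\text{with }l\ne0 .$$
The left side is $O(\lambda^n)$, so $l$ lies in a fixed finite set. The eigendirections are irrational, so both eigencomponents of the right side have size at least $c\lambda^n$. But one eigencomponent of the left side is $O(R)$. This is impossible for large $n$, which proves the claim.

**Step 3: rounding.** We use a standard linear-algebra device from discrepancy theory. The invariant functions $\Lambda\to[-1,1]$ form a cube with one coordinate per orbit. The $O(R^2)$ real equations (5.4) cut out a nonempty polytope in this cube.

Let $\nu_1$ be a vertex of the polytope. The number of its coordinates lying in $(-1,1)$ is at most the number of equations. Replace these coordinates by $0$, and call the result $\nu_2$. Orbits have length at most $2n$, so only $O(nR^2)$ values have changed. Since $\sum\nu_1=0$, we get $\sum\nu_2=O(nR^2)$.

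**Step 4: the topological constraint.** Call an invariant $\nu:\Lambda\to\mathbb Z$ *admissible* if some $A^*$-invariant class in $H^1(\mathbb T^2\setminus\Lambda;\mathbb Z)$ has winding number $\nu(p)$ about each $p$. Consider the equivariant exact sequence
$$0\to H^1(\mathbb T^2;\mathbb Z)\to H^1(\mathbb T^2\setminus\Lambda;\mathbb Z)\to\mathbb Z^\Lambda\xrightarrow{\ \sum\ }\mathbb Z .$$
If $\sum\nu=0$, lift $\nu$ to a class $\mathfrak c$. Then $A^*\mathfrak c-\mathfrak c$ determines an element $o(\nu)$ of the finite group
$$\Gamma=H^1(\mathbb T^2;\mathbb Z)/(A^*-I)H^1(\mathbb T^2;\mathbb Z).$$
The map $o$ is additive, and $\nu$ is admissible exactly when $\sum\nu=0$ and $o(\nu)=0$. The zero-sum functions form a direct summand of the invariant integer functions, so we may extend $o$ additively to all of them. Put $D=\#\Gamma$, which does not depend on $n$.

View $\nu_2$ as a family of disjoint signed orbits. Choose a maximal subfamily, possibly empty, whose sum $\nu$ is admissible. Classify the remaining signed orbits by sign, length and value of $o$. There are at most $2nD$ types of each sign.

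Suppose that a positive type of length $a$ and a negative type of length $a'$ both occur at least $2nD$ times. Then $a'D$ orbits of the first type and $aD$ orbits of the second have an admissible sum. This contradicts maximality.

So, for one of the two signs, the remaining orbits contain only $O(n^3)$ points. The total remaining charge is $O(nR^2)$, so the remaining orbits of both signs contain $O(nR^2)$ points. We have thus found an admissible $\nu:\Lambda\to\{-1,0,1\}$ with
$$|\hat\nu(k)-\hat\Omega(k)|\le C\kappa nR^2\qquad(\|k\|\le R). \tag{5.5}$$

**Step 5: the remaining error has a small primitive.** Put $w=2\pi\kappa r^{-2}m_\nu-\Omega$. This function is smooth, has mean zero, and satisfies $\|w\|_\infty\le Cn^2$. For $\|k\|\le R$,
$$\hat w(k)=\hat\nu(k)(1+O(rR))-\hat\Omega(k).$$
By (5.5), these coefficients are exponentially small in $n$.

Solve $\Delta P=w$, and put $\zeta=\partial_1P\,dx_2-\partial_2P\,dx_1$ in standard coordinates. Then $d\zeta=w\,\mathrm{vol}$. Parseval's identity gives
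$$\|\zeta\|_{L^2}\le Cn^2/R=Cn^{-7}.$$
The $W^{2,4}$ elliptic estimate and Sobolev embedding give $\|\zeta\|_{C^{1/2}}\le Cn^2$. Comparing $\zeta$ with its averages over discs of radius $\delta=n^{-6}$, we obtain
$$\|\zeta\|_\infty\le C(\delta^{-1}n^{-7}+n^2\delta^{1/2})\le C/n. \tag{5.6}$$

**Step 6: integration.** By (M4), the form $\eta+\zeta+\kappa\Theta_\nu$ is closed on $\mathbb T^2\setminus\Lambda$. Its period about $p$ is $2\pi\kappa\nu(p)$.

Let $\mathfrak c$ be an invariant integral class with winding numbers $\nu$. By the exact sequence with real coefficients, there is a constant form $\zeta_0$ such that, with $\gamma=\eta+\zeta+\zeta_0$, the form $\gamma+\kappa\Theta_\nu$ represents $2\pi\kappa\mathfrak c$. It therefore equals $\kappa\,du$ for a smooth circle-valued map $u$.

Since $\mathfrak c$ is invariant, $u\circ A-u$ has a real lift. So (a) defines a real function $\tilde\phi$ on $\mathbb T^2\setminus\Lambda$, up to a constant in $2\pi\kappa\mathbb Z$. By (5.2),
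$$d\tilde\phi=A^*\gamma-\gamma+\kappa\Xi_\nu .$$
The right side is smooth on $\mathbb T^2$, so $\tilde\phi$ extends smoothly. By (5.2), (5.3) and (5.6),
$$d(\tilde\phi-\phi)=(A^*-I)\zeta_0+o(1)\quad\text{uniformly on }\mathbb T^2.$$
The left side has mean zero and $A^*-I$ is invertible, so $\zeta_0\to0$. This gives (b), and it shows that $d\tilde\phi\to d\phi$ uniformly. Choosing the constant so that $|\tilde\phi(0)-\phi(0)|\le2\pi\kappa$ gives (c). ∎

### 5.3. The map $G$

Put $K=64\log\lambda$, and take $L\ge K$. Note that $e^{-L/2}\le1/(4\lambda)$. Define
$$\ell(z)=L+\tfrac1{10}\sqrt{1+z^2}.$$
Let $\rho(x,z)=1-\chi(e^{\ell(z)}\xi)$ when $x=p+r\xi\in B_p$, and let $\rho=1$ outside the boxes. Thus $\rho=0$ for $|\xi|\le e^{-\ell}/2$, and $\rho=1$ for $|\xi|\ge e^{-\ell}$. Set
$$E(x,z)=\kappa\,\rho(x,z)\left[\Psi_\nu(x)-\frac K{\ell(z)}\sin\Big(\frac z\kappa-u(x)\Big)\right],$$
$$G(x,z)=\big(Ax,\ z+\tilde\phi(x)+E(x,z)\big).$$
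Since $\rho$ vanishes near $\Lambda\times\mathbb R$, the map $G$ is smooth on $\mathbb T^2\times\mathbb R$.

**Lemma 5.2.** *If first $L$ and then $n$ are chosen large enough, $G$ extends to an element of $\mathrm{PHI}^1$ arbitrarily $C^1$-close to $F_\phi$. Its derivative has modulus of continuity $O(1/\log(1/d))$.*

*Proof.* We have $|\partial_z\rho|\le C$ and $|\partial_x\rho|\le Ce^\ell/r$. By (M1):

- $|\Psi_\nu|\le C/\ell$ on the support of $1-\rho$;
- $|d\Psi_\nu|+|\Theta_\nu|\le Ce^{2\ell}/r$ on the support of $\rho$.

Together with Proposition 5.1(b), these bounds give
$$|E|\le C\kappa,\qquad|E-\kappa\Psi_\nu|\le\frac{C\kappa}\ell,\qquad|\partial_zE|\le\frac C\ell,\qquad|\partial_xE|\le\frac C\ell+C\frac\kappa re^{2\ell},$$
with constants independent of $n$ and $L$. Since $t(1-t)\le e^{-|z|}$, the last estimate implies
$$|t(1-t)\partial_xE|\le C\big(L^{-1}+e^{2L}\kappa/r\big)e^{-|z|/2}.$$
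So the three quantities
$$Y_1=E,\qquad Y_2=\partial_zE,\qquad Y_3=t(1-t)\partial_xE$$
extend continuously to $M$, with boundary values $\kappa\Psi_\nu$, $0$ and $0$. They are uniformly small if $L$ is large and then $n$ is large.

In the coordinate $t$, the fibre map of $G$ is $g(x,t)=\Phi_\tau(t)$ with $\tau=\tilde\phi+Y_1$. Using $\partial_\tau\Phi_\tau(t)=t(1-t)\Phi'_\tau(t)$, we find
$$\partial_tg=\Phi_\tau'(t)(1+Y_2),\qquad\partial_xg=\Phi'_\tau(t)\big(t(1-t)\,d\tilde\phi+Y_3\big). \tag{5.7}$$
Hence $G$ is a $C^1$ diffeomorphism of $M$, as close to $F_\phi$ as we wish. In particular $G\in\mathrm{PHI}^1$.

Now fix $n$ and $L$, and allow constants to depend on them. The function $\Psi$ has modulus $O(1/\log(1/d))$. To see this, take two points at small distance $d$. If both lie within $2d^{1/4}$ of the origin, use the first bound in (M1). Otherwise use the derivative bound, which gives $O(d^{1/2})$.

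Let $\delta=\min(t,1-t)$, which is comparable to $e^{-|z|}$. Each $Y_i$ differs from its boundary value by $O(1/\log(1/\delta))$. The derivatives of $E$ in $(x,z)$ of order at most two are $O(e^{4\ell})=O(\delta^{-2/5})$. So $|DY_i|\le C\delta^{-2}$ in the coordinates $(x,t)$.

Consider two points of $M$ at small distance $d$. If both have $\delta\ge d^{1/4}$, their $Y_i$-values differ by $O(d^{1/2})$. Otherwise both lie within $2d^{1/4}$ of the same boundary component, and comparison with the boundary values gives $O(1/\log(1/d))$. By (5.7), $DG$ has the stated modulus. ∎

We also take $n$ so large that $|\tilde\phi+E|\le\log\lambda$.

**Lemma 5.3.** *The map $G$ is not transitive.*

*Proof.* For $x\notin\Lambda$, put $\theta(x,z)=z/\kappa-u(x)\in\mathbb R/2\pi\mathbb Z$, and let $|\theta|$ be its distance to $0$. By Proposition 5.1(a),
$$\theta\circ G=\theta-\rho\,\frac K\ell\sin\theta-(1-\rho)\Psi_\nu .$$
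We have $0<K/\ell\le1$, and $\sin\theta/\theta\ge\frac14$ for $0<|\theta|\le3\pi/4$. Hence
$$|\theta\circ G|\le|\theta|+(1-\rho)|\Psi_\nu|, \tag{5.8}$$
$$|\theta\circ G|\le\Big(1-\frac K{4\ell}\Big)|\theta|\qquad\text{if }\rho=1\text{ and }|\theta|\le3\pi/4. \tag{5.9}$$

Let $Q=\bigcup_{p\in\Lambda}(p+rQ_0)$. Consider a forward orbit $(x_j,z_j)$ with $x_0\notin Q$ and $|\theta_0|\le\pi/4$, where subscripts denote values along the orbit. Its base orbit never meets $\Lambda$. We claim that
$$|\theta_j|\le3\pi/4\ \text{ for all }j,\qquad|\theta_j|\le\pi/4\ \text{ whenever }x_j\notin Q .$$

Outside $Q$ we have $\rho=1$, so $|\theta|$ does not increase there. It therefore suffices to consider a maximal interval of times $j_1\le j<j_2\le\infty$ spent in $Q$, assuming $|\theta_{j_1}|\le\pi/4$.

During this interval the local coordinate evolves by $\xi_{j+1}=A\xi_j$. By (5.8) and (M2), $|\theta_j|\le3\pi/4$ for all finite $j\in[j_1,j_2]$. It remains to show that $|\theta_{j_2}|\le\pi/4$ when $j_2<\infty$.

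If $\rho_j=1$ throughout the interval, this follows from (5.8). Otherwise let $k$ be the last time in the interval with $\rho_k<1$. Then $|\xi_k|\le e^{-\ell_k}$. Put
$$J=\lfloor\ell_k/(2\log\lambda)\rfloor\ \ge\ \ell_k/(4\log\lambda).$$
For $1\le i\le J$,
$$|\xi_{k+i}|\le e^{-\ell_k/2}\le1/(4\lambda),\qquad\ell_{k+i}\le\ell_k+i\log\lambda\le2\ell_k .$$
So these $J$ times all lie in the interval, and $\rho=1$ at each of them. By (5.9),
$$|\theta_{j_2}|\le\frac{3\pi}4\exp\Big(-\frac{KJ}{8\ell_k}\Big)\le\frac{3\pi}4e^{-2}<\frac\pi4 .$$
This proves the claim.

Consequently no forward iterate of the nonempty open set $\{x\notin Q,\ |\theta|<\pi/4\}$ meets the nonempty open set $\{x\notin Q,\ |\theta|>\pi/2\}$. ∎

Lemmas 5.2 and 5.3 prove Theorem C. ∎

## References

[BG] C. Bonatti, N. Guelman, *Axiom A diffeomorphisms derived from Anosov flows*, J. Mod. Dyn. 4 (2010).

[CGS] C. Cheng, S. Gan, Y. Shi, *A robustly transitive diffeomorphism of Kan's type*, arXiv:1701.05282.

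[CP] S. Crovisier, R. Potrie, *Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms*, arXiv:2607.04496.

[GS] S. Gan, Y. Shi, *Robustly topological mixing of Kan's map on the annulus*, J. Differential Equations 266 (2019).

[GSX] S. Gan, Y. Shi, M. Xia, *On the density of Birkhoff sums for Anosov diffeomorphisms*, arXiv:2003.03935.

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[K] I. Kan, *Open sets of diffeomorphisms having two attractors, each with an everywhere dense basin*, Bull. Amer. Math. Soc. 31 (1994).

[LSX] W. Li, Y. Shi, M. Xia, *Robust transitivity of partially hyperbolic diffeomorphisms with interval central leaves*, arXiv:2509.21954.

[LX] W. Li, M. Xia, *On the topological transitivity of interval extensions of Anosov diffeomorphisms*, arXiv:2609.24437.

[M] A. Manning, *There are no new Anosov diffeomorphisms on tori*, Amer. J. Math. 96 (1974).

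[NP] V. Niţică, M. Pollicott, *Transitivity of Euclidean extensions of Anosov diffeomorphisms*, Ergodic Theory Dynam. Systems 25 (2005).

[PS] E. Pujals, M. Sambarino, *A sufficient condition for robustly minimal foliations*, Ergodic Theory Dynam. Systems 26 (2006).

[Sh] Y. Shi, *Partially hyperbolic diffeomorphisms on Heisenberg nilmanifolds and holonomy maps*, C. R. Math. Acad. Sci. Paris 352 (2014).

[Si] K. Sigmund, *Generic properties of invariant measures for Axiom A diffeomorphisms*, Invent. Math. 11 (1970).

[X] M. Xia, *Topological transitivity of Kan-type partially hyperbolic diffeomorphisms*, arXiv:2303.08539.
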